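\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Sample}{Sample}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\PP}{\mathbb P}
\newcommand{\exc}{\mathbf e}
\newcommand{\dbox}{\delta_{\Box}}
\newcommand{\Wperm}{W^{(\mathrm{perm})}}
\newcommand{\Wcircle}{W^{(\mathrm{circle})}}

\title[Limits of intersection graphs: short proofs]{Short proofs of the limit theorems\\ for uniform random intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassino, Bouvel, F\'eray, Gerin and Pierrot found the graphon limits of uniform
permutation graphs and circle graphs, and the Gromov--Prokhorov limit of uniform
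unit interval graphs. We give short proofs of these three theorems and of the
accompanying asymptotics for cliques.
The two dense families are treated by a single encoding argument, which uses no
decomposition theory.
For unit interval graphs, an exact identity expresses the forward degrees as
heights of a Dyck path, and the study of distances and cliques becomes
deterministic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: uniform graphs in three intersection classes}
Permutation graphs, circle graphs and unit interval graphs are described by simple
objects, called \emph{seeds}: permutations, perfect matchings and Dyck paths.
The graph of a uniform seed is not uniform in its class, because the number of seeds
varies from one graph to another. Bassino, Bouvel, F\'eray, Gerin and Pierrot
\cite{BBFGP} overcame this difficulty and determined the limit of a uniform graph
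in each class. Their proofs, which are the only ones we know of, rest on the following
ingredients.
\begin{itemize}
\item For permutation graphs: the uniqueness, up to reversal, of the transitive
orientation of a modular-prime comparability graph, and the asymptotic enumeration of
simple permutations.
\item For circle graphs: the Gabor--Supowit--Hsu uniqueness theorem for split-prime
graphs, a characterization of the matchings that represent these graphs, a Poisson limit
theorem, and enumerations of decomposed and of symmetric matchings.
\item For unit interval graphs: the uniqueness of the seed of a connected graph up to
reversal, an invariance principle, a series of concentration estimates for Dyck paths,
and Gourdon's theorem on largest components.
\end{itemize}

\subsection{Overview of the proofs and relation to earlier work}
In the dense cases, the graph of a uniform seed is far from its limit with probability
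at most $\exp(-cn/\log n)$. We can therefore afford to lose a factor $\exp(o(n/\log n))$
when comparing the number of graphs with the number of seeds. In particular, a graph need
not determine its seed. It is enough to recover the seed from the graph \emph{and a short
piece of advice}, and we do so for both families at once.

The advice points to a few added chords, which serve as markers. Recovering a diagram
from its graph with the help of colored markers is an idea of Acan, Chakraborty, Jo,
Nakashima, Sadakane and Satti \cite{ACJNSS}. It was adapted to permutation graphs by
Tsakalidis, Wild and Zamaraev \cite[Theorem 2.4]{TWZ}. Both papers state lower bounds of
the form $\exp(n\log n-O(n))$, which are not precise enough here. For circle graphs, the
construction of \cite{ACJNSS} uses at most $n!$ of the $(2n-1)!!$ matchings. We apply the
idea to arbitrary matchings, and put the few chords for which it fails into the advice.
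The identification of the samples of the limit graphons, and the principle of bounding the
number of atypical graphs by the number of atypical seeds, come from \cite{BBFGP}.

For unit interval graphs we keep from \cite{BBFGP} the reduction to irreducible Dyck
paths, the greedy geodesics and the formula counting cliques. The simplification comes from
reading the path at its down steps rather than its up steps. The forward degree of a vertex
is then \emph{equal} to a height of the path (see \eqref{eq:height}), and no concentration
estimate is needed. A convolution of Catalan numbers replaces Gourdon's theorem, and we
include a short proof of the uniqueness of the seed.

Beyond textbook probability, we use only the four general facts listed in
Section~\ref{sec:prelim}. None of them concerns intersection graphs, and no result of
\cite{BBFGP} is assumed.

\begin{remark}
The longer route of \cite{BBFGP} has by-products that we do not recover. For instance, it
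gives sharper lower bounds on the numbers of permutation graphs and circle graphs than our
Proposition~\ref{prop:count}.
\end{remark}

\subsection{Outline of the article}
\begin{itemize}
\item Section~\ref{sec:results} contains the statements, and Section~\ref{sec:prelim} the
tools that we quote.
\item Section~\ref{sec:dense} treats permutation graphs and circle graphs together.
\item Section~\ref{sec:unit} treats unit interval graphs.
\end{itemize}

\section{Results}\label{sec:results}

The theorems below are Theorems 2.1--2.4 of \cite{BBFGP}, with their consequences for
cliques. We write $[n]=\{1,\dots,n\}$, and $\kappa_k(G)$ for the number of cliques with $k$
vertices in a graph $G$. Almost sure statements hold for every coupling of the graphs
$\bm G_n$.

\subsection{Permutation graphs}
The inversion graph of a permutation $\sigma$ of $[n]$ joins $i<j$ when
$\sigma(i)>\sigma(j)$. A graph isomorphic to an inversion graph is a \emph{permutation
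graph}. Fix a measure-preserving map $\Psi=(\Psi_1,\Psi_2):[0,1]\to[0,1]^2$ and put
\[
\Wperm(x,y)=\mathbf 1\big[(\Psi_1(x)-\Psi_1(y))(\Psi_2(x)-\Psi_2(y))<0\big].
\]

\begin{theorem}\label{thm:perm}
If $\bm G_n$ is uniform among unlabeled permutation graphs on $n$ vertices, then
$\bm G_n\to\Wperm$ almost surely in the space of graphons. Moreover
$\kappa_k(\bm G_n)/\binom nk\to 1/k!$ almost surely, for each $k\ge1$.
\end{theorem}

\subsection{Circle graphs}
After cutting the circle open, a \emph{chord} is a set of two real numbers, its endpoints.
Two chords \emph{cross} when their four endpoints are distinct and alternate along the line.
A \emph{circle graph} is a graph isomorphic to the crossing graph of finitely many chords
with distinct endpoints. Put
\[
\Wcircle(x,y)=\mathbf 1\big[\{\Psi_1(x),\Psi_2(x)\}\text{ crosses }\{\Psi_1(y),\Psi_2(y)\}\big].
\]

\begin{theorem}\label{thm:circle}
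If $\bm G_n$ is uniform among unlabeled circle graphs on $n$ vertices, then
$\bm G_n\to\Wcircle$ almost surely in the space of graphons. Moreover
$\kappa_k(\bm G_n)/\binom nk\to 2^kk!/(2k)!$ almost surely, for each $k\ge1$.
\end{theorem}

Both theorems hold for every $\Psi$. By uniqueness of limits, the two graphons do not depend
on this choice.

\subsection{Unit interval graphs}
A \emph{unit interval graph} is a graph isomorphic to the intersection graph of finitely
many intervals $[a_i,a_i+1]$. For a graph $G$, let $d_G$ be the graph distance and $m_G$ the
uniform probability on the vertex set $V_G$. Vertices in different components are put at
distance $|V_G|$; the proof works for any other extension of the metric.

Let $\exc$ be a Brownian excursion of length $1$, and set
\[
d_{\exc}(x,y)=\Big|\int_x^y\frac{dt}{\exc(t)}\Big|,\qquad x,y\in[0,1].
\]
The variable $\exc(t)$ has the law of $\sqrt{t(1-t)}\,|Z|$, with $Z$ a standard Gaussian
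vector in $\mathbb R^3$. Hence $\int_0^1dt/\exc(t)$ has finite mean, and $([0,1],d_{\exc})$
is almost surely isometric to a compact interval.

\begin{theorem}\label{thm:unit}
If $\bm G_n$ is uniform among unlabeled unit interval graphs on $n$ vertices, then
\[
\big(V_{\bm G_n},\tfrac1{\sqrt n}\,d_{\bm G_n},m_{\bm G_n}\big)\longrightarrow
\big([0,1],\tfrac1{\sqrt2}\,d_{\exc},\Leb\big)
\]
in distribution for the Gromov--Prokhorov topology.
\end{theorem}

\begin{theorem}\label{thm:cliques}
For the same graphs and each $K\ge2$, we have in distribution
\[
\bigg(\frac{\kappa_k(\bm G_n)}{n^{(k+1)/2}}\bigg)_{2\le k\le K}\longrightarrow
\bigg(\frac{2^{(k-1)/2}}{(k-1)!}\int_0^1\exc(t)^{k-1}\,dt\bigg)_{2\le k\le K}.
\]
\end{theorem}

Our proof shows that these two convergences hold jointly, with the same excursion.

\section{Preliminary: standard convergence results}\label{sec:prelim}

\subsection{Graphons and sampling}
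A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Graphs and graphons are
compared by the cut distance $\dbox$, and graphons at distance zero are identified
\cite[Chapter 8]{Lovasz}. The random graph $\Sample_n(W)$ is obtained by drawing independent
uniform points $X_1,\dots,X_n$ of $[0,1]$, and then joining each pair $\{i,j\}$ independently
with probability $W(X_i,X_j)$.
\begin{enumerate}
\item[(F1)] \cite[Lemma 10.16]{Lovasz} There are constants $c,C>0$ such that, for all $W$ and
$n\ge2$,
\[
\PP\Big(\dbox(\Sample_n(W),W)>C/\sqrt{\log n}\Big)\le\exp(-cn/\log n).
\]
\item[(F2)] \cite[Chapter 11]{Lovasz} If $H_n$ has $n$ vertices and $\dbox(H_n,W)\to0$, then
$\kappa_k(H_n)/\binom nk$ tends to the probability that $\Sample_k(W)$ is complete.
\end{enumerate}

\subsection{Metric measure spaces and Dyck paths}
An \emph{mm-space} is a complete separable metric space with a Borel probability measure.
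\begin{enumerate}
\item[(F3)] \cite[Theorem 5]{GPW} A sequence of mm-spaces converges to an mm-space $X$ in
the Gromov--Prokhorov topology if and only if, for each $q$, the matrix of distances between
$q$ independently sampled points converges in distribution to the corresponding matrix for
$X$.
\end{enumerate}
A \emph{Dyck path} of length $2n$ is a nonnegative walk $w$ with steps $\pm1$ and
$w(0)=w(2n)=0$, interpolated linearly. It is \emph{irreducible} if it is positive on $(0,2n)$.
The number of Dyck paths of length $2n$ is the Catalan number $\Cat_n=\Theta(4^nn^{-3/2})$,
and $\Cat_{n-1}$ of them are irreducible.
\begin{enumerate}
\item[(F4)] \cite{Kaigh} If $\bm w$ is a uniform irreducible Dyck path of length $2n$, then
$t\mapsto\bm w(2nt)/\sqrt{n}$ converges in distribution to $\sqrt2\,\exc$ in $C[0,1]$.
\end{enumerate}

\section{Permutation graphs and circle graphs}\label{sec:dense}

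We prove Theorems~\ref{thm:perm} and~\ref{thm:circle} simultaneously. We first describe both
families by matchings, then show that there are almost as many graphs as matchings, and
finally combine this with (F1).

\subsection{A common set of seeds}
For a set $M$ of chords with distinct endpoints, let $G_M$ be its crossing graph.
\begin{itemize}
\item In the \emph{circle case}, $\mathcal S_n$ is the set of all perfect matchings of $[2n]$,
and $W=\Wcircle$.
\item In the \emph{permutation case}, $\mathcal S_n$ is the set of perfect matchings between
$[n]$ and $[2n]\setminus[n]$, and $W=\Wperm$. A permutation $\sigma$ corresponds to the
matching with chords $\{i,2n+1-\sigma(i)\}$, whose crossings are the inversions of $\sigma$.
\end{itemize}
In each case, the $n$-vertex graphs of the family are the $G_M$ with $M\in\mathcal S_n$. Let
$g_n$ be their number up to isomorphism. Let $s_n=|\mathcal S_n|$, which is $(2n-1)!!$ or
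$n!$, so that
\begin{equation}\label{eq:ratio}
n\le s_n/s_{n-1}\le 2n .
\end{equation}

The $2n$ coordinates of $\Psi(X_1),\dots,\Psi(X_n)$ are independent and uniform. Ranking them
all together gives a uniform matching of $[2n]$. Ranking the first and second coordinates
separately gives a uniform permutation. In both cases, as unlabeled graphs,
\begin{equation}\label{eq:sample}
\Sample_n(W)\overset{(d)}{=}G_{\bm M},\qquad \bm M\text{ uniform in }\mathcal S_n .
\end{equation}

\subsection{Counting graphs with markers}

\begin{proposition}\label{prop:count}
In both cases, $s_n/g_n\le\exp\big(O(n^{2/3}\log n)\big)$.
\end{proposition}

\begin{proof}
Let $n$ be large, and put $h=\lceil n^{2/3}\rceil$, $b=\lceil 2n^{1/3}\rceil$ and $m=n-h$.
Fix half-integers $c_1<\dots<c_h$ that cut $[2m]$ into nonempty intervals $B_0,\dots,B_h$ of
size at most $b$, called \emph{blocks}. A chord of $M\in\mathcal S_m$ is \emph{bad} if its
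endpoints lie in the same block, or if another chord of $M$ joins the same two blocks.
Otherwise it is \emph{good}.

\smallskip
\emph{Few chords are bad.} By \eqref{eq:ratio}, a uniform element of $\mathcal S_m$ contains a
given chord with probability at most $1/m$, and two given distinct chords with probability at
most $2/m^2$. There are at most $mb$ possible chords inside blocks, and at most $2m^2b^2$
ordered pairs of possible chords joining the same two blocks. The mean number of bad chords is
thus at most $b+4b^2\le5b^2$. By Markov's inequality, at least $s_m/2$ elements of
$\mathcal S_m$ have at most $10b^2$ bad chords. We encode each such $M$.

\smallskip
\emph{Encoding.} Form $M^+$ by adding $h$ chords to $M$, the \emph{markers}. The $j$-th marker
is
\[
\{c_j,\,c_j+2m\}\quad\text{if }c_j<m,\qquad\qquad\{c_j-2m,\,c_j\}\quad\text{if }c_j>m .
\]
One of its endpoints lies outside $[1,2m]$, so it crosses a chord of $M$ exactly when $c_j$
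lies between the endpoints of that chord. In the permutation case, every chord of $M^+$ has one
endpoint on each side of $m+\frac14$. So in both cases $G_{M^+}$ is an $n$-vertex graph of the
family.

Fix in advance one graph on $[n]$ in each isomorphism class. Label the chords of $M^+$ by an
isomorphism from $G_{M^+}$ to its representative $G$. The code of $M$ consists of
\begin{itemize}
\item the graph $G$;
\item the labels of the $h$ markers, in order;
\item the label and the two endpoints of each bad chord.
\end{itemize}
There are at most $g_n\,n^h\,(2n^3)^{10b^2}$ codes.

\smallskip
\emph{Decoding.} The labels not listed in the code are those of the good chords. A good chord
joining $B_p$ to $B_q$, with $p<q$, crosses exactly the markers $p+1,\dots,q$. Hence $G$ tells
us the two blocks of each good chord.

Suppose that two good chords have endpoints $x$ and $x'$ in the same block $B$. Since the
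chords are good, their other endpoints lie in two distinct blocks, both different from $B$. We
therefore know the relative order of the four endpoints, up to exchanging $x$ and $x'$, which
are consecutive among them. This exchange turns a crossing into a noncrossing and conversely,
so $G$ tells us whether $x<x'$.

In each block, we now know the order in which the good chords occupy the positions left free by
the bad ones. Thus the code determines $M$. With \eqref{eq:ratio}, this gives
\[
s_n\le(2n)^h s_m\le 2\,(2n)^h\,n^h\,(2n^3)^{10b^2}\,g_n ,
\]
and both $h$ and $b^2$ are $O(n^{2/3})$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:perm} and~\ref{thm:circle}}
Each graph of the family has at least one seed. By \eqref{eq:sample}, every set $A$ of
unlabeled graphs therefore satisfies
\[
\PP(\bm G_n\in A)\le\frac{\#\{M\in\mathcal S_n:G_M\in A\}}{g_n}
=\frac{s_n}{g_n}\,\PP(\Sample_n(W)\in A).
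\]
Proposition~\ref{prop:count} and (F1) then give
\[
\PP\Big(\dbox(\bm G_n,W)>\frac{C}{\sqrt{\log n}}\Big)
\le\exp\Big(O(n^{2/3}\log n)-\frac{cn}{\log n}\Big).
\]
This is summable, so $\dbox(\bm G_n,W)\to0$ almost surely by the Borel--Cantelli lemma.

Exactly one element of $\mathcal S_k$ has pairwise crossing chords, namely
$\{\{i,i+k\}:i\in[k]\}$. By (F2) and \eqref{eq:sample}, $\kappa_k(\bm G_n)/\binom nk\to1/s_k$
almost surely, which is the announced value in both cases. \qed

\section{Unit interval graphs}\label{sec:unit}

We turn to Theorems~\ref{thm:unit} and~\ref{thm:cliques}. Section~\ref{ssec:encoding} encodes
the graphs by Dyck paths. Section~\ref{ssec:determ} shows that uniform convergence of the paths
forces convergence of distances and clique counts. Section~\ref{ssec:giant} checks this
hypothesis for the largest component of a uniform graph.

\subsection{Encoding by Dyck paths}\label{ssec:encoding}
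The two lemmas of this subsection are classical \cite{Roberts69,Roberts71,DHH,SYKU}. We prove
them for completeness.

For a Dyck path $w$ of length $2n$, let $r(i)=r_w(i)$ be the number of up steps before the
$i$-th down step. The map $w\mapsto r_w$ is a bijection onto the nondecreasing functions
$r:[n]\to[n]$ with $r(i)\ge i$ for all $i$. Let $G_w$ be the graph on $[n]$ in which $i<j$ are
adjacent, written $i\sim j$, when $j\le r(i)$. Since $r$ is nondecreasing,
\begin{equation}\label{eq:umbrella}
a<b<c\ \text{ and }\ a\sim c\quad\Longrightarrow\quad a\sim b\ \text{ and }\ b\sim c .
\end{equation}
In particular, the neighbors of a vertex that come after it are pairwise adjacent. Their number
is the \emph{forward degree} $f(i)=r(i)-i$. The $i$-th down step ends at time $r(i)+i$ and at
height $r(i)-i$, which means that
\begin{equation}\label{eq:height}
f(i)=w\big(2i+f(i)\big).
\end{equation}

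\begin{lemma}\label{lem:encoding}
Up to isomorphism, the unit interval graphs are exactly the graphs $G_w$. The graph $G_w$ is
connected exactly when $w$ is irreducible.
\end{lemma}

\begin{proof}
Given intervals $[a_i,a_i+1]$ with $a_1\le\dots\le a_n$, take $r(i)=\max\{j:a_j\le a_i+1\}$.

Conversely, given $r$, we choose $a_1<\dots<a_n$ one at a time so that, for $i<j$, we have
$a_j<a_i+1$ if $j\le r(i)$ and $a_j>a_i+1$ otherwise. At step $j$, let $p\le j$ be minimal with
$r(p)\ge j$. If $p=j$, any large $a_j$ works. If $p<j$, we need
$\max(a_{j-1},a_{p-1}+1)<a_j<a_p+1$, where $a_0=-\infty$. This is possible because
$a_{p-1}<a_p$, and because $p\le j-1\le r(p)$ gives $a_{j-1}<a_p+1$.

If $w$ is irreducible, then $f(i)>0$ for all $i<n$, so consecutive vertices are adjacent.
Otherwise $r(i)=i$ for some $i<n$, and no edge leaves $[i]$.
\end{proof}

Let $\overline w(t)=w(2n-t)$ be the reversed path.

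\begin{lemma}\label{lem:unique}
For irreducible paths $w$ and $w'$, the graphs $G_w$ and $G_{w'}$ are isomorphic if and only if
$w'\in\{w,\overline w\}$.
\end{lemma}

\begin{proof}
In $G_w$, vertices $i<j$ are adjacent when the $j$-th up step precedes the $i$-th down step.
Hence $i\mapsto n+1-i$ is an isomorphism from $G_w$ to $G_{\overline w}$.

Conversely, let $i\mapsto v_i$ be an isomorphism from $G_{w'}$ to $G_w$. The vertices of $G_w$
now carry two orderings, $1,\dots,n$ and $v_1,\dots,v_n$. Each satisfies \eqref{eq:umbrella},
and in each of them consecutive vertices are adjacent. Write $N[u]$ for the set formed by $u$
and its neighbors. If $N[u]=N[v]$, then exchanging $u$ and $v$ is an automorphism. We use such
exchanges to make the two orderings agree.

\smallskip
\emph{The first vertex.} The complement of $N[v_1]$ is a final segment of the second ordering,
so it is connected or empty. If it contained both $1$ and $n$, it would contain an edge
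$\{a,c\}$ with $a<v_1<c$, and \eqref{eq:umbrella} would give $a\in N[v_1]$, a contradiction.
After replacing $w$ by $\overline w$ if necessary, we thus have $1\in N[v_1]$. Then $N[1]$ and
$N[v_1]$ are cliques containing both $1$ and $v_1$, so they are equal. We may therefore assume
$v_1=1$.

\smallskip
\emph{The next vertices.} Suppose that $v_j=j$ for all $j\le i$, where $1\le i<n$, and that
$u=i+1$ differs from $v=v_{i+1}$. If $a\le i$ is adjacent to $u$, then \eqref{eq:umbrella} for
the second ordering gives $a\sim v$ and $v\sim u$. This applies to $a=i$, so $u\sim v$. If
$a>u$ is adjacent to $u$, then $a$ and $v$ are neighbors of $u$ that come after it in the first
ordering, so $a\in N[v]$. Hence $N[u]\subseteq N[v]$, and equality holds by symmetry between the
orderings. Exchanging $u$ and $v$, we may assume $v_{i+1}=i+1$.

\smallskip
In the end $G_w$ and $G_{w'}$ coincide as graphs on $[n]$. Since $r(i)=\max N[i]$, the paths
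coincide too.
\end{proof}

\subsection{Distances and cliques: a deterministic limit}\label{ssec:determ}

\begin{proposition}\label{prop:determ}
Let $\varphi$ be continuous on $[0,1]$ and positive on $(0,1)$, with $1/\varphi$ integrable.
Set $d_\varphi(x,y)=|\int_x^y dt/\varphi(t)|$. For each $n$, let $H_n$ be an $n$-vertex graph
with a connected component $G_{w_n}$ on $\ell=\ell_n$ vertices. Assume that
\[
n-\ell=o(\sqrt n)\qquad\text{and}\qquad
w_n(2\ell t)/\sqrt n\to\varphi(t)\ \text{ uniformly on }[0,1].
\]
Then $(V_{H_n},d_{H_n}/\sqrt n,m_{H_n})\to([0,1],d_\varphi,\Leb)$ in the Gromov--Prokhorov
topology, and for each $k\ge2$,
\[
\frac{\kappa_k(H_n)}{n^{(k+1)/2}}\longrightarrow\frac1{(k-1)!}\int_0^1\varphi(t)^{k-1}\,dt .
\]
\end{proposition}

\begin{proof}
Let $r$ and $f$ be associated with $w_n$. By \eqref{eq:height}, $\max f\le\max w_n=O(\sqrt n)$.
Using \eqref{eq:height} again, with the uniform continuity of $\varphi$, we get
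\begin{equation}\label{eq:f}
\max_{i\in[\ell]}\Big|\frac{f(i)}{\sqrt n}-\varphi\Big(\frac i\ell\Big)\Big|\longrightarrow0 .
\end{equation}

\emph{Distances.} Fix $0<x<y<1$. Put $i_0=\lceil\ell x\rceil$, $j=\lceil\ell y\rceil$ and
$i_{s+1}=r(i_s)$. Let $D$ be the least $s$ with $i_s\ge j$. Every neighbor of a vertex $a$ is at
most $r(a)$, and $r$ is nondecreasing, so a walk of length $s$ from $i_0$ cannot go beyond
$i_s$. On the other hand, $i_0,\dots,i_{D-1},j$ is a path. Hence $D=d_{H_n}(i_0,j)$.

For $s<D$ we have $i_s/\ell\in[x,y]$, and $\varphi$ is bounded away from zero on a neighborhood
of $[x,y]$. As $i_{s+1}-i_s=f(i_s)=o(\ell)$, equation \eqref{eq:f} gives, uniformly in $s<D$,
\[
\int_{i_s/\ell}^{i_{s+1}/\ell}\frac{dt}{\varphi(t)}
=\frac{f(i_s)}{\ell}\cdot\frac{1+o(1)}{\varphi(i_s/\ell)}
=\frac{1+o(1)}{\sqrt n}.
\]
Sum over $s<D$. Since $i_0/\ell\to x$ and $i_D/\ell\to y$, we obtain
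\begin{equation}\label{eq:dist}
\frac1{\sqrt n}\,d_{H_n}\big(\lceil\ell x\rceil,\lceil\ell y\rceil\big)\longrightarrow d_\varphi(x,y).
\end{equation}

Let $U_1,\dots,U_q$ be independent and uniform in $(0,1)$. By \eqref{eq:dist}, the rescaled
distance matrix of the vertices $\lceil\ell U_1\rceil,\dots,\lceil\ell U_q\rceil$ converges to
$(d_\varphi(U_a,U_b))_{a,b}$. The law of these vertices is within total variation distance
$q(n-\ell)/n=o(1)$ of that of $q$ independent uniform vertices of $H_n$. The first claim follows
from (F3).

\smallskip
\emph{Cliques.} A clique of $G_{w_n}$ with smallest vertex $i$ consists of $i$ and an arbitrary
subset of its $f(i)$ later neighbors. The other components of $H_n$ contain at most
$(n-\ell)^k=o(n^{k/2})$ cliques of size $k$. By \eqref{eq:f},
\[
\frac{\kappa_k(H_n)}{n^{(k+1)/2}}
=\frac1{n^{(k+1)/2}}\sum_{i=1}^{\ell}\binom{f(i)}{k-1}+o(1)
=\frac1\ell\sum_{i=1}^{\ell}\frac{\varphi(i/\ell)^{k-1}}{(k-1)!}+o(1),
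\]
and this Riemann sum has the required limit.
\end{proof}

\subsection{The largest component of a uniform graph}\label{ssec:giant}
Let $\bm G_n$ be as in Theorem~\ref{thm:unit}, and let $L_n$ be the size of its largest
component. Given $\bm G_n$, choose $\bm w_n$ uniformly among the irreducible paths that encode a
component of size $L_n$.

\begin{lemma}\label{lem:giant}
We have the following convergence in distribution in $\mathbb R\times C[0,1]$:
\[
\Big(\frac{n-L_n}{\sqrt n},\ t\mapsto\frac{\bm w_n(2L_nt)}{\sqrt n}\Big)
\longrightarrow\big(0,\sqrt2\,\exc\big).
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:encoding} and~\ref{lem:unique}, the number $u_n$ of unlabeled unit interval
graphs on $n$ vertices lies between $\Cat_{n-1}/2$ and $\Cat_n$. Thus $u_n=\Theta(4^nn^{-3/2})$.

Let $R=\lceil n^{1/4}\rceil$, with $n$ large enough that $n\ge3R$. If $L_n\le n-R$, then some
union of components has between $R$ and $n-R$ vertices. Indeed, a largest component will do if
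$L_n\ge R$; otherwise we add components one by one until their total size reaches $R$. The graph
is then a disjoint union of two unit interval graphs with at least $R$ vertices each, so
\[
\PP(L_n\le n-R)\le\sum_{R\le j\le n/2}\frac{u_j\,u_{n-j}}{u_n}
=O\Big(\sum_{j\ge R}j^{-3/2}\Big)\longrightarrow0 .
\]
Hence the first coordinate tends to $0$ in probability.

Now condition on $L_n=\ell$, where $n-R<\ell\le n$. Since $\ell>n/2$, the graph amounts to a
pair formed by a connected unit interval graph on $\ell$ vertices and an arbitrary one on
$n-\ell$ vertices. Its largest component is therefore uniform among the connected ones. By
Lemma~\ref{lem:unique}, the conditional law of $\bm w_n$ is proportional to the weight that
equals $2$ on irreducible paths with $w=\overline w$, and $1$ on the other irreducible paths of
length $2\ell$. At most $2^\ell$ paths satisfy $w=\overline w$, because they are determined by
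their first half. This law is thus within total variation distance $2^\ell/\Cat_{\ell-1}=o(1)$
of the uniform one. Since $\ell/n\to1$ uniformly in our range, (F4) gives the convergence of the
second coordinate.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:unit} and~\ref{thm:cliques}}
By Skorokhod's representation theorem, we can realize the pairs of Lemma~\ref{lem:giant} on one
probability space so that they converge almost surely. On an extension of this space, draw each
$\bm G_n$ from its conditional law given the corresponding pair. Almost surely,
Proposition~\ref{prop:determ} applies with $H_n=\bm G_n$ and $\varphi=\sqrt2\,\exc$. Here
$d_\varphi=d_{\exc}/\sqrt2$ and $\varphi^{k-1}=2^{(k-1)/2}\exc^{k-1}$. The convergences in both
theorems therefore hold almost surely on this space, and hence jointly in distribution. \qed

\end{document}
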